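\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of the Fan--Karagulyan theorem]{A short proof of the Fan--Karagulyan theorem on random covering of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Karagulyan determined when the circle is covered by random arcs whose centers have a density that is flat enough near its essential infimum. We give a short proof of their theorem which quotes no covering result, not even those of Shepp and Kahane. The main step is an inequality for finitely many arcs and finitely many points. One of the original regularity hypotheses is not needed, and the criterion for the lengths $c/n$ follows as well.
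\end{abstract}

\maketitle

\section{Main Statement}

On the circle $\T=\mathbb{R}/\mathbb{Z}$, write $|t-s|$ for the distance, $|E|$ for the Lebesgue measure of $E$, and $B(x,r)$ for the open arc of center $x$ and radius $r$ (empty if $r\le 0$). Fix a probability measure $\mu_f$ with density $f$ and lengths $1>\ell_1\ge \ell_2\ge\cdots>0$. Put $r_n=\ell_n/2$ and
$$
I_n=B(\xi_n,r_n),
$$
where the $\xi_n$ are independent with law $\mu_f$. A set is {\em covered} if it is almost surely contained in $\limsup I_n$. The $\mu_f$-Dvoretzky covering problem asks when $\T$ is covered.

The answers involve a series and a kernel. For $a>0$, let
$$
S(a)=\sum_{n=1}^\infty \frac{e^{aL_n}}{n^2},\qquad
\Phi^{(a)}(t,s)=\exp\Big(a\sum_{n=1}^\infty(\ell_n-|t-s|)_+\Big),
$$
where $L_n=\ell_1+\dots+\ell_n$ and $L_0=0$. For a Borel set $E$, we write $\Cp_a(E)=0$ if the {\em energy} $\iint\Phi^{(a)}d\sigma\,d\sigma$ is infinite for every probability measure $\sigma$ carried by $E$.

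The case $f=1$ is the problem posed by Dvoretzky \cite{Dv}. In that case Shepp \cite{Sh} proved that $\T$ is covered exactly when $S(1)=\infty$, and Kahane \cite{K90} that a compact set $K$ is covered exactly when $\Cp_1(K)=0$. Other densities were treated by Fan and Karagulyan \cite{FK}, with the help of the following two notions.

\begin{defi}
Let $m=m_f=\essinf_{\T}f$. The {\em set of essential infimum points} is
$$
K_f=\Big\{x\in\T:\ \lim_{r\to0}\essinf_{B(x,r)}f=m\Big\}.
$$
\end{defi}

If $x\notin K_f$, then $f\ge a$ a.e.\ on an open arc around $x$, for some $a>m$. This arc misses $K_f$, so $K_f$ is compact.

\begin{defi}
Let $\delta_n(x)=\mu_f(B(x,r_n))-m\ell_n$. The {\em set of flat points} is
$$
F_f=\Big\{x\in\T:\ \sum_{n=1}^\infty|\delta_n(x)|<\infty\Big\}.
$$
\end{defi}

Each $\delta_n$ is continuous and non-negative. Hence $F_f$ is the union of the compact sets $F_{f,M}=\{\sum_n\delta_n\le M\}$, $M\in\mathbb{N}$.

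Our purpose is to give a simple proof of the main theorem of \cite{FK}. Both of its cases involve the condition
\begin{equation}\label{S}
S(a)=\infty\quad\text{for all } a>m.
\end{equation}

\begin{thm}\label{thm1}
{\rm (1)} Suppose that $m=0$ and that $K_f$ is countable. Then $\T$ is covered if and only if \eqref{S} holds and
\begin{equation}\label{BC}
\sum_{n=1}^\infty\mu_f(B(x,r_n))=\infty\quad\text{for all } x\in K_f.
\end{equation}

{\rm (2)} Suppose that $m>0$ and that $K_f\setminus\bigcup_{j\ge0}\big(x_j+(F_f\cap K_f)\big)$ is at most countable for some sequence $(x_j)_{j\ge 0}$ with $x_0=0$. Then $\T$ is covered if and only if \eqref{S} holds and
\begin{equation}\label{C}
\Cp_m(F_f\cap K_f)=0.
\end{equation}
\end{thm}

The same argument gives the second theorem of \cite{FK}.

\begin{thm}\label{thm2}
Let $f$ be any density, and let $\ell_n=c/n$ for all large $n$, where $c>0$. Then $\T$ is covered if and only if $cm\ge1$.
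\end{thm}

The proof in \cite{FK} takes the theorems of Shepp and Kahane as input. It transfers Kahane's criterion to locally constant densities by a change of variable, and then to other densities by a comparison principle based on a disintegration of the model. It also assumes that the local essential suprema of $f$ come arbitrarily close to $m$. That assumption, omitted above, serves to show that \eqref{S} is necessary. Hirayama and Karagulyan \cite[Section 3]{HK} later did without it by studying tangential convergence of approximate identities. Recently Anttila and Myllyoja \cite{AM} found a capacity criterion for arbitrary Borel measures and analytic sets. Their theorem is much more general and is not reproved here. Its proof combines the Jankov--von Neumann uniformisation theorem with a substantial modification of an argument in \cite{K85}.

\medskip

None of these results is used below. Beyond elementary probability, we need only Lebesgue's differentiation theorem and the weak compactness of the probability measures on a compact set. Three observations account for the saving. First, for finitely many arcs and points, a measure of small energy can be written down: it is the law of the first uncovered point. Second, the pigeonhole principle bounds the energy of every measure from below by a multiple of $S(a)$. Third, \eqref{S} leaves room to lower $a$, and after that a crude bound on the overlaps proves its necessity.

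Several ingredients are borrowed. Conditioning on the first uncovered point is the classical device of Shepp \cite{Sh}, Janson \cite{Ja} and Kahane \cite{K85}. Testing the energy against the law of a first hit is how Benjamini, Pemantle and Peres \cite{BPP} estimate hitting probabilities of Markov chains, and Lemma \ref{first} adapts their computation. The second moment argument and the series in Lemma \ref{small} are due to Billard \cite{Bi}. From \cite{FK} come the threshold $n^{-2/3}$, the idea of discarding arcs to lower the density, the use of Lebesgue points, and the estimates on $F_{f,M}$.

\medskip

Section 2 contains two facts about $S(a)$, and Section 3 two estimates for finitely many arcs. Sufficient conditions for covering are derived in Section 4 and necessary ones in Section 5. The theorems are deduced in Section 6.

\section{Two elementary facts}

The first lemma concerns the case where $S(a)$ diverges, the second the case where it converges.

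\begin{lem}\label{pigeon}
If $a>0$ and $S(a)=\infty$, then $\Cp_a(\T)=0$.
\end{lem}

\begin{proof}
Let $\sigma$ be a probability measure and $D_n=\{(t,s):|t-s|\le1/n\}$. Cutting $\T$ into $n$ equal arcs and using the Cauchy--Schwarz inequality, we get $(\sigma\otimes\sigma)(D_n)\ge1/n$. On $D_n$ we have $\Phi^{(a)}\ge b_n:=e^{a(L_n-1)}$. The sets $D_n$ decrease and the numbers $b_n$ increase, so $\Phi^{(a)}\ge\sum_{n\ge1}(b_n-b_{n-1})\one_{D_n}$, where $b_0=0$. Therefore
\[
\iint\Phi^{(a)}d\sigma\,d\sigma\ge\sum_{n=1}^\infty\frac{b_n-b_{n-1}}{n}
=\sum_{n=1}^\infty\frac{b_n}{n(n+1)}\ge\frac{S(a)}{2e^a}.\qedhere
\]
\end{proof}

\begin{lem}\label{small}
If $0\le b<a$ and $S(a)<\infty$, then $\sum_n\ell_n^2e^{bL_n}<\infty$. In particular $\sum_n\ell_n^2<\infty$.
\end{lem}

\begin{proof}
We have $e^{aL_n}/n\le\sum_{j\ge n}e^{aL_j}/j^2\le S(a)$. Hence $e^{aL_n}=O(n)$ and $\ell_n\le L_n/n=O(n^{-1}\log n)$, so that $\ell_n^2e^{bL_n}=O(n^{b/a-2}\log^2n)$.
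\end{proof}

\section{Two basic estimates for finitely many arcs}

In this section $(J_n)$ is a finite family of independent random arcs, which may be empty. A point is {\em free} if it lies in none of them. Put
$$
p_n(t)=P(t\in J_n),\qquad w_n(t,s)=P(t,s\in J_n),
$$
$$
u(t)=P(t\text{ is free}),\qquad R(t,s)=\frac{P(t\text{ and }s\text{ are free})}{u(t)u(s)}.
$$
We consider only points at which $p_n\le1/4$ for every $n$.

\subsection{Two points}

\begin{lem}\label{two}
$\big|\log R(t,s)-\sum_n w_n(t,s)\big|\le2\sum_n\big(p_n(t)^2+p_n(s)^2\big)$.
\end{lem}

\begin{proof}
By independence,
$$
R(t,s)=\prod_n\frac{1-p_n(t)-p_n(s)+w_n(t,s)}{(1-p_n(t))(1-p_n(s))}.
$$
Apply $-x^2\le\log(1-x)+x\le0$, valid for $0\le x\le1/2$, three times. The logarithm of the $n$-th factor, minus $w_n(t,s)$, then lies between $-(p_n(t)+p_n(s))^2$ and $p_n(t)^2+p_n(s)^2$.
\end{proof}

\subsection{The first free point}

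\begin{lem}\label{first}
Suppose that the arcs $J_n$ are shorter than $1/2$. Let $A$ be a finite subset of a closed half circle, and suppose that $A$ contains a free point with probability $q>0$. Then some probability measure $\sigma$ on $A$ satisfies
$$
\iint R\,d\sigma\,d\sigma\le\frac2q.
$$
\end{lem}

\begin{proof}
Identify the half circle with $[0,1/2]$; each $J_n$ meets it in an interval, possibly empty. Let $\tau$ be the smallest free point of $A$ ($\tau=\infty$ if there is none), and let $\nu(s)=P(\tau=s)$. Thus $\nu(A)=q$.

Fix $s\le t$ in $A$, and let $G$ be the event that no point of $A$ to the left of $s$ is free. We claim that
\begin{equation}\label{mono}
P(G\mid s\text{ and }t\text{ are free})\ge P(G\mid s\text{ is free}).
\end{equation}
Indeed, draw the arcs conditioned on $s$ being free; they are still independent. Replace each $J_n$ that contains $t$ by an independent copy conditioned to miss both $s$ and $t$. The new family has the law of $(J_n)$ conditioned on $s$ and $t$ being free. A replaced arc contained $t$ but not $s$, so it contained no point to the left of $s$. Hence the replacement cannot destroy $G$, and \eqref{mono} follows.

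The right side of \eqref{mono} is $\nu(s)/u(s)$. Multiplying by the probability that $s$ and $t$ are free, we obtain
$$
P(\tau=s,\ t\text{ is free})\ge\nu(s)R(t,s)u(t).
$$
As $s$ runs over the points of $A$ with $s\le t$, the left sides add up to $u(t)$. So
$$
\sum_{s\le t}R(t,s)\nu(s)\le1\qquad(t\in A).
$$
Multiply by $\nu(t)$ and sum over $t$. Since $R$ is symmetric, $\iint R\,d\nu\,d\nu\le2q$. Take $\sigma=\nu/q$.
\end{proof}

\section{Sufficient conditions for covering}

We now apply Lemma \ref{first} to finite nets of a compact set.

\begin{prop}\label{cover}
Suppose that $f\ge a>0$ a.e.\ on an open set $U$. Then every compact set $K\subset U$ with $\Cp_a(K)=0$ is covered.
\end{prop}

\begin{proof}
We may replace $\ell_n$ by $\min(\ell_n,n^{-2/3})$, since this only shrinks the arcs and preserves $\Cp_a(K)=0$. Indeed, if finitely many lengths change, the kernel changes by a bounded factor. If infinitely many change, the new lengths satisfy $L_n\ge n\ell_n=n^{1/3}$ infinitely often, so $S(a)=\infty$ and Lemma \ref{pigeon} applies. Thus we assume $\sum\ell_n^2<\infty$. Cutting $K$ in two, we also assume that it lies in a closed half circle.

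Let $k$ be so large that $\ell_k<1/2$, $a\ell_k\le1/4$ and $B(t,r_k)\subset U$ for all $t\in K$. It suffices to show, for each such $k$, that
$$
q:=P\Big(K\not\subset\bigcup_{n\ge k}I_n\Big)=0.
$$
Suppose that $q>0$. Let $(\theta_n)$ be independent, uniform on $[0,1]$ and independent of $(\xi_n)$. Call $n$ {\em kept} if $\theta_nf(\xi_n)\le a$. For every Borel set $V\subset U$,
$$
P(\xi_n\in V,\ n\text{ is kept})=\int_V\min(f,a)\,dx=a|V|.
$$
Fix $N\ge k$. For $k\le n\le N$, put $J_n=B(\xi_n,r_n-1/N)$ if $n$ is kept, and $J_n=\emptyset$ otherwise. For $t,s\in K$ we then have $p_n(t)\le a\ell_n$ and
$$
w_n(t,s)=a\big(\ell_n-2/N-|t-s|\big)_+\ge a(\ell_n-|t-s|)_+-2a/N.
$$
By Lemma \ref{two}, $R\ge\gamma\,\Phi_N$ on $K\times K$, where
$$
\Phi_N(t,s)=\exp\Big(a\sum_{n=1}^N(\ell_n-|t-s|)_+\Big)
$$
and $\gamma=\exp(-ak-2a-4a^2\sum\ell_n^2)>0$ does not depend on $N$.

Choose a finite set $A\subset K$ which comes within $1/N$ of every point of $K$. If a point of $K$ lies outside $\bigcup_{n\ge k}I_n$, then a nearest point of $A$ is free. So $A$ contains a free point with probability at least $q$, and Lemma \ref{first} gives a probability measure $\sigma_N$ on $K$ with
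$$
\iint\Phi_N\,d\sigma_N\,d\sigma_N\le\frac2{\gamma q}.
$$
Let $\sigma$ be a weak limit point of $(\sigma_N)$. Each $\Phi_j$ is continuous, and $\Phi_j\le\Phi_N$ for $N\ge j$. Hence $\iint\Phi_j\,d\sigma\,d\sigma\le2/(\gamma q)$ for all $j$. By monotone convergence $\sigma$ has finite energy, which contradicts $\Cp_a(K)=0$.
\end{proof}

\begin{cor}\label{outside}
If \eqref{S} holds, then $\T\setminus K_f$ is covered.
\end{cor}

\begin{proof}
Each $x\notin K_f$ lies in an open arc $U$ on which $f\ge a$ a.e., for some $a>m$. By Lemma \ref{pigeon} and Proposition \ref{cover}, a closed arc in $U$ with $x$ in its interior is covered. Countably many such arcs contain $\T\setminus K_f$ in their union.
\end{proof}

\section{Necessary conditions for covering}

In this section we take $J_n=I_n$, so that
$$
p_n(t)=\mu_f(B(t,r_n)),\qquad w_n(t,s)=\mu_f\big(B(t,r_n)\cap B(s,r_n)\big).
$$
Both necessary conditions come from Billard's second moment argument.

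\begin{lem}\label{billard}
Suppose that $\ell_n\to0$ and that a probability measure $\sigma$ on a Borel set $E$ satisfies
$$
\sup_{t\in E}\sum_{n=1}^\infty p_n(t)^2<\infty,\qquad
\iint\exp\Big(\sum_{n=1}^\infty w_n\Big)d\sigma\,d\sigma<\infty.
$$
Then $\T$ is not covered.
\end{lem}

\begin{proof}
Since $f$ is integrable, there is $k$ such that $p_n\le1/4$ on $\T$ for $n\ge k$. For the family $I_k,\dots,I_N$, let
$$
Z_N=\int\frac{\one_{\{t\text{ is free}\}}}{u(t)}\,d\sigma(t).
$$
Then $\mathbb{E}Z_N=1$, and Lemma \ref{two} gives $\mathbb{E}Z_N^2=\iint R\,d\sigma\,d\sigma\le C$ with $C$ independent of $N$. By the Cauchy--Schwarz inequality, $P(Z_N>0)\ge1/C$. So the compact sets $\T\setminus(I_k\cup\dots\cup I_N)$, which decrease with $N$, are each non-empty with probability at least $1/C$. The same is then true of their intersection.
\end{proof}

\begin{prop}\label{nec1}
If $\T$ is covered, then \eqref{S} holds.
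\end{prop}

\begin{proof}
Suppose that $S(a)<\infty$ for some $a>m$, and fix $b\in(m,a)$. By Lemma \ref{small}, $\sum\ell_n^2<\infty$. The set $\{f<b\}$ has positive measure, and $p_n(t)/\ell_n\to f(t)$ a.e.\ by Lebesgue's differentiation theorem. So for some $k$ the set
$$
E=\{t:\ p_n(t)\le b\ell_n\text{ for all }n\ge k\}
$$
has positive measure. The sum $\sum p_n^2$ is bounded on $E$.

Let $t\ne s$ be in $E$, and let $j$ be the number of indices $n$ with $\ell_n>|t-s|$. Then $w_n(t,s)=0$ for $n>j$, so $\sum_nw_n(t,s)\le k+bL_j$. Moreover
$$
e^{bL_j}=1+\sum_{n=1}^j\big(e^{bL_n}-e^{bL_{n-1}}\big)
\le1+b\sum_{n=1}^\infty\ell_ne^{bL_n}\one_{\{|t-s|<\ell_n\}}.
$$
The integral of the right side over $\T\times\T$ is at most $1+2b\sum\ell_n^2e^{bL_n}$, which is finite by Lemma \ref{small}. Lemma \ref{billard}, applied to the normalized Lebesgue measure on $E$, shows that $\T$ is not covered.
\end{proof}

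\begin{prop}\label{nec2}
If $m>0$ and $\T$ is covered, then $\Cp_m(F_f)=0$.
\end{prop}

\begin{proof}
Suppose that a probability measure $\sigma$ on $F_f$ has finite energy for $\Phi^{(m)}$. Then $S(m)<\infty$ by Lemma \ref{pigeon}, and $\sum\ell_n^2<\infty$ by Lemma \ref{small}. After restricting and normalizing $\sigma$, we may assume that it is carried by some $E=F_{f,M}$. On $E$,
$$
\sum_np_n^2=\sum_n(m\ell_n+\delta_n)^2\le2m^2\sum_n\ell_n^2+2M^2.
$$
Write $f=m+(f-m)$. As $f-m\ge0$ a.e., we have, as soon as $\ell_n\le1/2$,
$$
w_n(t,s)\le m(\ell_n-|t-s|)_++\delta_n(t).
$$
Hence $\exp\sum_nw_n$ is at most a constant times $\Phi^{(m)}$ on $E\times E$. By Lemma \ref{billard}, $\T$ is not covered.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}

In both cases, \eqref{S} is necessary by Proposition \ref{nec1}, and it ensures that $\T\setminus K_f$ is covered by Corollary \ref{outside}. So we assume \eqref{S}, and only $K_f$ remains to be examined. By the Borel--Cantelli lemmas, a point $x$ is covered if and only if $\sum_n\mu_f(B(x,r_n))=\infty$.

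\medskip
{\em Case $m=0$.} The set $K_f$ is countable, so it is covered if and only if \eqref{BC} holds.

\medskip
{\em Case $m>0$.} Condition \eqref{C} is necessary by Proposition \ref{nec2}. Conversely, assume \eqref{C}. The kernel is invariant under translations, so $\Cp_m$ vanishes on each of the countably many compact sets $x_j+(F_{f,M}\cap K_f)$. They are covered, by Proposition \ref{cover} with $U=\T$ and $a=m$. The rest of $K_f$ is at most countable. Each of its points is covered, because $\mu_f(B(x,r_n))\ge m\ell_n$ and \eqref{S} forces $\sum\ell_n=\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Here $L_n=c\log n+O(1)$, so $S(a)=\infty$ if and only if $ac\ge1$. If $cm\ge1$, then $\Cp_m(\T)=0$ by Lemma \ref{pigeon}, and $\T$ is covered by Proposition \ref{cover}. If $\T$ is covered, then $ac\ge1$ for all $a>m$ by Proposition \ref{nec1}, so $cm\ge1$. \qed

\begin{thebibliography}{99}

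\bibitem{AM} R. Anttila and M. Myllyoja, {\em Dvoretzky covering problem for general measures}, arXiv:2601.11470 (2026).

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, {\em Martin capacity for Markov chains}, Ann. Probab. 23 (1995), 1332--1346.

\bibitem{Bi} P. Billard, {\em S\'eries de Fourier al\'eatoirement born\'ees, continues, uniform\'ement convergentes}, Ann. Sci. \'Ecole Norm. Sup. (3) 82 (1965), 131--179.

\bibitem{Dv} A. Dvoretzky, {\em On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 199--203.

\bibitem{FK} A. Fan and D. Karagulyan, {\em On $\mu$-Dvoretzky random covering of the circle}, Bernoulli 27 (2021); arXiv:1910.08056.

\bibitem{HK} M. Hirayama and D. Karagulyan, {\em On genericity of non-uniform Dvoretzky coverings of the circle}, arXiv:2110.07350 (2021).

\bibitem{Ja} S. Janson, {\em Random coverings of the circle with arcs of random lengths}, in Probability and Mathematical Statistics: Essays in honour of Carl-Gustav Esseen, Uppsala, 1983.

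\bibitem{K85} J.-P. Kahane, {\em Some random series of functions}, second edition, Cambridge University Press, 1985.

\bibitem{K90} J.-P. Kahane, {\em Recouvrements al\'eatoires et th\'eorie du potentiel}, Colloq. Math. 60/61 (1990), 387--411.

\bibitem{Sh} L. A. Shepp, {\em Covering the circle with random arcs}, Israel J. Math. 11 (1972), 328--345.

\end{thebibliography}

\end{document}
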